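\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{que}[lemma]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\cfn}{\mathrel{\sim_{\mathfrak{n}}}}
\newcommand{\Pan}{\mathcal{P}_n}
\newcommand{\PBan}{\mathcal{BP}_n}
\newcommand{\Ban}{\mathcal{B}_n}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}

\title{Natural Conjugacy in Partition Monoids: A Short Proof of the Normal Form Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ara\'ujo, Bentz, Kinyon, Konieczny, Malheiro and Mercier proved that each natural conjugacy class of the partition monoid $\Pan$ contains a normal form, unique up to a permutation of the underlying set. We give a short, self-contained proof. Its main step shows, in one paragraph, that an idempotent acting as a two-sided identity on a normal form is a partial identity map. We then recover their classification for the Brauer monoid and correct the one for the partial Brauer monoid. Idempotents of the same kind also give a brief proof of their classification for endomorphisms of finite abelian $G$-sets.

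\vskip 2mm
\noindent\emph{$2020$ Mathematics Subject Classification}. 20E45, 20M10, 20M20.
\end{abstract}

\section{Introduction}

\subsection{Motivation and main goals}

Conjugacy in groups has several inequivalent extensions to semigroups; see \cite{Four} for a comparison. We consider the one introduced by Konieczny \cite{Ko18}. Elements $a,b$ of a monoid $M$ are \emph{naturally conjugate}, written $a\cfn b$, if there are $g,h\in M$, called \emph{conjugators} for $a,b$, such that
\[
ag=gb,\qquad bh=ha,\qquad hag=b,\qquad gbh=a.
\]
This is an equivalence relation: transitivity is witnessed by the conjugators $g_1g_2$ and $h_2h_1$. Below, ``conjugate'' and ``class'' always refer to $\cfn$.

Ara\'ujo, Bentz, Kinyon, Konieczny, Malheiro and Mercier \cite{ABKKMM} determined the classes in several families of monoids. We take as their main theorem the classification for the partition monoid $\Pan$ \cite[Thm.~5.8]{ABKKMM}. It says that every class contains a partition in \emph{normal form}, and that conjugate normal forms differ only by a relabelling of $\{1,\dots,n\}$. (Statements and numbers quoted from \cite{ABKKMM} refer to the arXiv version.)

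This paper has three goals:
\begin{enumerate}
\item Give a short proof of that theorem, with the same normal forms (Theorem~\ref{t:main}).
\item Treat the Brauer monoid $\Ban$ and the partial Brauer monoid $\PBan$. For $\PBan$, the normal forms of \cite{ABKKMM} miss some classes, and we supply a complete set.
\item Apply the same point of view to the endomorphism monoid of a finite abelian $G$-set.
\end{enumerate}

\subsection{Earlier work}

Say that $p$ \emph{fixes} $a$ if $pa=a=ap$. The only previous proof of Theorem~\ref{t:main} that we know is the one in \cite[\S5.1]{ABKKMM}, and we keep its plan: reduce a partition to normal form, determine which elements fix a normal form, and turn a conjugator into a permutation.

Most of the work there lies in the second step \cite[Lems.~5.5, 5.6 and Prop.~5.7]{ABKKMM}. Given an idempotent $e$ fixing $a$, that argument takes a largest connected set on which $a$ and $e$ have equal kernels and cokernels, enlarges it, and analyses the blocks meeting the enlarged set. We use instead a set that depends on $e$ alone, namely a class of $\ker e\vee\coker e$. If it has more than one point, it is already a configuration that the normal form forbids. This relies on the fact that such a class meets at most one transversal of $e$, which is due to Dolinka et al.\ \cite[Thm.~5]{DE} and is reproved below. That result is quoted in \cite[\S5.2]{ABKKMM}, but for the study of trace conjugacy.

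In the third step, one chain of equalities replaces a block-by-block comparison. The idea of extending a conjugator to a unit comes from factorizable inverse monoids \cite[\S5]{AKK}, and idempotent powers of $gh$ and $hg$ are also used in \cite{ABKKMM,Inn}. For the first step we use the conjugators of \cite[Lems.~5.1, 5.2]{ABKKMM}, treating the two cases at once. No result of these papers is assumed in the proofs.

\subsection{Outline}

The whole proof of the main theorem consists of Lemma~\ref{l:fix} and \S\ref{s:P}. The Brauer and partial Brauer monoids are treated in \S\ref{s:B}, and $G$-sets in \S\ref{s:G}. Two problems are posed in \S\ref{s:Q}.

\section{A general result on $\cfn$}

The following reformulation is contained in \cite[Prop.~2.2]{ABKKMM}.

\begin{lemma}\label{l:fix}
In any monoid, $g,h$ are conjugators for $a,b$ if and only if $gh$ fixes $a$ and $b=hag$. In that case $hg$ fixes $b$.
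\end{lemma}
\begin{proof}
For conjugators $g,h$, both $gha$ and $agh$ equal $gbh=a$, and symmetrically $hg$ fixes $b$. Conversely, if $gh$ fixes $a$ and $b=hag$, then $gb=ghag=ag$, $bh=hagh=ha$ and $gbh=agh=a$.
\end{proof}

\section{Conjugacy $\cfn$ in finite partition monoids}

Write $\bn=\{1,\dots,n\}$, and let $A'$ and $A^*$ denote the copies of $A\subseteq\bn$ in two further rows $\bn'$ and $\bn^*$. The elements of $\Pan$ are the partitions of $\bn\cup\bn'$. To multiply $u$ by $v$, form the graph $\Gamma(u,v)$ by drawing $u$ on the rows $\bn,\bn^*$ and $v$ on the rows $\bn^*,\bn'$, joining points that share a block. The blocks of $uv$ are the nonempty intersections of the components of $\Gamma(u,v)$ with $\bn\cup\bn'$. Exchanging $\bn$ and $\bn'$ reverses products, and the word ``dually'' refers to this symmetry.

A block is \emph{upper} if it lies in $\bn$, \emph{lower} if it lies in $\bn'$, and a \emph{transversal} otherwise. The equivalence $\ker u$ on $\bn$ relates $x,y$ when they share a block of $u$, and $\coker u$ relates $x,y$ when $x',y'$ do. The definition of the product gives at once:
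\begin{itemize}
\item[(F)] $\ker u\subseteq\ker uv$, and each upper block of $u$ is a block of $uv$. Dually, $\coker v\subseteq\coker uv$, and each lower block of $v$ is a block of $uv$.
\end{itemize}
A partition with trivial kernel and cokernel is a \emph{partial permutation}, a block $\{x,y'\}$ being read as $x\mapsto y$. These multiply as partial maps, composed from left to right, and the idempotent ones are the \emph{partial identities}. For $\sigma\in S_n$, the partition $a^\sigma=\sigma^{-1}a\sigma$ is $a$ relabelled by $\sigma$. It is conjugate to $a$ in any submonoid containing $a$ and $S_n$.

\subsection{Conjugacy $\cfn$ in $\Pan$}\label{s:P}

A block \emph{leaves} a set if it meets that set but is not contained in it.

\begin{defi}\label{d:normal}
Let $a\in\Pan$. A set $A\subseteq\bn$ is \emph{connected} for $a$ if the restrictions of $\ker a$ and $\coker a$ to $A$ generate the universal relation on $A$. It is \emph{reducible} for $a$ if it is connected, $|A|\ge2$, at most one block of $a$ leaves $A$, and at most one block of $a$ leaves $A'$. We say that $a$ is in \emph{normal form} if it has no reducible set.
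\end{defi}

\begin{rem}
This is \cite[Def.~5.3]{ABKKMM} in different words. That definition concerns the partition $a_A$ induced on $A\cup A'$, for connected $A$ with $|A|\geq2$. If $a_A$ has no transversal, it requires two blocks of $a_A$ in the same row to be proper subsets of blocks of $a$. If $a_A$ has exactly one transversal, it requires this of one other block. Otherwise it requires nothing. A block of $a$ inducing a transversal of $a_A$ leaves both $A$ and $A'$, so in all three cases the requirement says precisely that $A$ is not reducible.
\end{rem}

We begin with the key step.

\begin{prop}\label{p:key}
If $a\in\Pan$ is in normal form, then every idempotent $e$ fixing $a$ is a partial identity.
\end{prop}
\begin{proof}
Let $A$ be a class of $\ker e\vee\coker e$. By (F), $\ker e\subseteq\ker a$ and $\coker e\subseteq\coker a$, so $A$ is connected for $a$. In $\Gamma(e,e)$, the middle row carries the edges of both $\coker e$ and $\ker e$, so $A^*$ lies in one component. Hence the transversals of $e$ that meet $A$ have their lower parts in a single block of $e^2=e$, and so there is at most one such transversal. All other blocks of $e$ meeting $A$ are upper blocks inside $A$, and by (F) they are blocks of $ea=a$. The remaining points of $A$, if any, form one class of $\ker e$, and thus lie in one block of $a$. Therefore at most one block of $a$ leaves $A$. Dually, at most one leaves $A'$. As $A$ is not reducible, $|A|=1$. So $e$ is an idempotent partial permutation.
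\end{proof}

\begin{lemma}\label{l:perm}
Let $a\cfn b$ in a submonoid $M$ of $\Pan$. If every idempotent of $M$ that fixes $a$ or $b$ is a partial identity, then $b=a^\sigma$ for some $\sigma\in S_n$.
\end{lemma}
\begin{proof}
Take conjugators $g,h\in M$, and $k\ge1$ such that $e=(gh)^k$ and $f=(hg)^k$ are idempotent. By Lemma~\ref{l:fix}, $e$ fixes $a$ and $f$ fixes $b$, so both are partial identities. Since $e\in gM$ and $f\in Mg$, (F) shows that $g$ is a partial permutation whose domain contains that of $e$ and whose image contains that of $f$. Extend $g$ to any $\sigma\in S_n$. Then $e\sigma=eg$ and $\sigma f=gf$, whence
\[
a\sigma=ae\sigma=aeg=ag=gb=gfb=\sigma fb=\sigma b.\qedhere
\]
\end{proof}

It remains to produce normal forms. Suppose that $A$ is reducible for $a$. Choose a block $s$ meeting $A$ such that no other block leaves $A$, and a block $t$ meeting $A'$ such that no other block leaves $A'$. Put $U=s\cap A$ and $V'=t\cap A'$, and note that $A\setminus U$ and $A'\setminus V'$ are unions of blocks of $a$. Pick $w\in A$. Define $g,h,p\in\Pan$ to have the blocks $\{x,x'\}$ for $x\notin A$, together with the following:
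\begin{equation}\label{e:ghp}
\begin{array}{lll}
g: & U\cup\{w'\}, & \text{the blocks of $a$ in $A\setminus U$, and $\{x'\}$ for $x\in A\setminus\{w\}$;}\\[1mm]
h: & \{w\}\cup V', & \text{the blocks of $a$ in $A'\setminus V'$, and $\{x\}$ for $x\in A\setminus\{w\}$;}\\[1mm]
p: & U\cup V', & \text{the blocks of $a$ in $A\setminus U$, and those in $A'\setminus V'$.}
\end{array}
\end{equation}
Then $gh=p$. Call $x\in\bn$ \emph{idle} in a partition if $\{x\}$ and $\{x'\}$ are both blocks of it.

\begin{lemma}\label{l:red}
The partition $p$ fixes $a$, and $hag$ is a conjugate of $a$ with more idle points than $a$.
\end{lemma}
\begin{proof}
The cokernels of $p$ and $a$ agree on the connected set $A$, so $A^*$ lies in one component of $\Gamma(p,a)$. This component reaches the outer rows only through the block $U\cup V'$ of $p$ and the block $s$ of $a$, so its outer points form the set $U\cup(s\setminus A)=s$. Any other block of $a$ is either an upper block of $p$, or is disjoint from $A$ and so is unaffected by $p$. Thus $pa=a$. Dually $ap=a$, and Lemma~\ref{l:fix} gives $a\cfn hag$.

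Since $A$ is connected and $|A|\geq2$, the idle points of $a$ lie outside $A$. There $g$ and $h$ act as the identity, so these points stay idle in $hag$. By (F), the points of $A\setminus\{w\}$ are idle in $hag$ as well.
\end{proof}

\begin{theorem}[{\cite[Thm.~5.8]{ABKKMM}}]\label{t:main}
Each $\cfn$-class of $\Pan$ contains a partition in normal form. Two partitions $a,b$ in normal form are conjugate if and only if $b=a^\sigma$ for some $\sigma\in S_n$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:red}, a member of a class with the most idle points is in normal form. If normal forms $a,b$ are conjugate, then $b=a^\sigma$ by Proposition~\ref{p:key} and Lemma~\ref{l:perm}. The converse was noted above.
\end{proof}

\subsection{Conjugacy $\cfn$ in $\Ban$ and $\PBan$}\label{s:B}

The submonoids $\Ban$ and $\PBan$ consist of the partitions whose blocks all have size $2$, respectively at most $2$. An \emph{arc} is an upper or lower block of size $2$. A \emph{zigzag} is a pair of arcs $\{x,y\}$, $\{y',z'\}$ with $z\ne x$. We need two reductions of an element $a\in\PBan$.
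\begin{itemize}
\item[(Z)] For a zigzag as above, $\{x,y,z\}$ is reducible, and we may take $U=\{z\}$ and $V=\{x\}$ in \eqref{e:ghp}. Then $g,h\in\PBan$ and $p\in\Ban$.
\item[(L)] Suppose that $\{x,y\}$ is an arc and no block leaves $\{x',y'\}$. Let $g$ have the blocks $\{x,y\},\{x'\},\{y'\}$, let $h$ have the blocks $\{x\},\{y\}$ and the blocks of $a$ in $\{x',y'\}$, and let both act as the identity elsewhere. On $\{x,y,x',y'\}$, the product $gh$ agrees with $a$ and has no transversal, so $gh$ fixes $a$. Thus $a$ is conjugate in $\PBan$ to $hag$, which is $a$ with $x$ and $y$ made idle.
\end{itemize}
The normal forms for $\Ban$ in \cite[Def.~5.15]{ABKKMM} are exactly the elements without zigzags.

\begin{theorem}[{\cite[Thm.~5.16]{ABKKMM}}]
Each $\cfn$-class of $\Ban$ contains an element without zigzags. Two such elements $a,b$ are conjugate in $\Ban$ if and only if $b=a^\sigma$ for some $\sigma\in S_n$.
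\end{theorem}
\begin{proof}
Call $\{x,y\}$ a \emph{closed pair} if $\{x,y\}$ and $\{x',y'\}$ are both blocks. Choose $a$ with the most closed pairs in its class, and suppose that it has a zigzag. Take $p$ from (Z), and let $q\in\Ban$ have the closed pair $\{x,y\}$ and act as the identity elsewhere. Then $qp=p$ fixes $a$, so $a\cfn paq$ in $\Ban$. The closed pairs of $a$ avoid $\{x,y,z\}$ and so survive in $paq$, while $\{x,y\}$ becomes a new one by (F). This is a contradiction.

For $a\in\Ban$ without zigzags, form $\bar a$ by making the points of all closed pairs idle. By (L), $a\cfn\bar a$ in $\Pan$. A connected set of $\bar a$ with more than one point is a pair $\{x,y\}$ forming an arc in one row and meeting two transversals in the other. Hence $\bar a$ is in normal form. If $a\cfn b$, Theorem~\ref{t:main} gives $\bar b=\bar a^\sigma$. Then $a^\sigma$ and $b$ differ only in how the idle points of $\bar b$ are grouped into closed pairs, and a permutation of these points removes the difference. The converse is clear.
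\end{proof}

\begin{defi}
An element of $\PBan$ is \emph{$\mathcal{BP}$-normal} if, for every upper arc $\{x,y\}$, neither $x'$ nor $y'$ lies in an arc and at least one of them lies in a transversal, and the dual condition holds for every lower arc.
\end{defi}

\begin{theorem}\label{t:PB}
Each $\cfn$-class of $\PBan$ contains a $\mathcal{BP}$-normal element. Two such elements $a,b$ are conjugate in $\PBan$ if and only if $b=a^\sigma$ for some $\sigma\in S_n$.
\end{theorem}
\begin{proof}
Choose $a$ with the most idle points in its class. By (Z) and Lemma~\ref{l:red}, $a$ has no zigzag. By (L), some block leaves $\{x',y'\}$ whenever $\{x,y\}$ is an upper arc. So neither $x'$ nor $y'$ lies in an arc, and the leaving block is a transversal. The dual holds too, so $a$ is $\mathcal{BP}$-normal.

By Lemma~\ref{l:perm}, it now suffices to show that an idempotent $e\in\PBan$ fixing a $\mathcal{BP}$-normal element $a$ has no arc. Suppose, by duality, that $e$ has an upper arc $\{x,y\}$. By (F), all upper and lower blocks of $e$ are blocks of $a$. Hence, after possibly exchanging $x$ and $y$, the point $x'$ lies in a transversal $\{u,x'\}$ of $e$, and $y'$ lies in no arc of $e$. In $\Gamma(e,e)$, the path $u,x^*,y^*$ then either stops or returns to the top row. So $u$ lies in no transversal of $e^2=e$, a contradiction.
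\end{proof}

\begin{example}
The normal forms for $\PBan$ in \cite[Def.~5.12]{ABKKMM} require \emph{both} points opposite an arc to lie in transversals. They are $\mathcal{BP}$-normal, and they are closed under relabelling. The element
\[
a=\bigl\{\{1,2\},\{3,2'\},\{1'\},\{3'\}\bigr\}\in\mathcal{BP}_3
\]
is $\mathcal{BP}$-normal but is not one of them. By Theorem~\ref{t:PB}, its class in $\mathcal{BP}_3$ contains none of them. Thus the existence assertion of \cite[Thm.~5.13]{ABKKMM} fails for conjugacy within $\PBan$. The set $\{1,2\}$ is reducible for $a$, but the conjugator $g$ in \eqref{e:ghp} has the block $\{1,2,w'\}$ and so lies outside $\mathcal{BP}_3$.
\end{example}

\section{Conjugacy $\cfn$ in the endomorphism monoid of a finite $G$-set}\label{s:G}

Let $X$ be a finite left $G$-set. We write endomorphisms on the right; reversing the order of composition does not change $\cfn$. For $a\in\End_G(X)$, an \emph{$a$-retract} is the image of an idempotent of $\End_G(X)$ that fixes $a$. It contains $Xa$, and so is invariant under $a$. The next argument is modelled on the uniqueness of the core of a finite graph \cite{HN}.

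\begin{prop}\label{p:core}
Let $Y$ be a minimal $a$-retract and $Z$ a minimal $b$-retract. Then $a\cfn b$ in $\End_G(X)$ if and only if there is a $G$-isomorphism $\phi\colon Y\to Z$ with $a\phi=\phi b$ on $Y$.
\end{prop}
\begin{proof}
Write $Y=Xe$ and $Z=Xf$, with idempotents $e,f$ fixing $a,b$ respectively. Given $\phi$, put $g=e\phi$ and $h=f\phi^{-1}$. Then $gh=e$ and $hag=fb=b$, so Lemma~\ref{l:fix} applies.

Conversely, let $g,h$ be conjugators. Then $p=egfhe$ fixes $a$, since $ap=gbfhe=gbhe=a$ and $pa=egfbh=egbh=a$. The image of the idempotent power of $p$ is an $a$-retract inside $Y$, and so equals $Y$. Thus $p$ permutes $Y$, and $\phi=(gf)|_Y\colon Y\to Z$ is injective. By symmetry $|Z|\le|Y|$, so $\phi$ is bijective. Finally, $agf=gbf=gb=gfb$.
\end{proof}

Now let $G$ be abelian, so that the points of an orbit $O$ have a common stabilizer $G_O$. The orbits form a digraph with edges $O\to Oa$. Say that $Q$ \emph{dominates} $O$ if $Qa=Oa$ and $G_O\le G_Q$; this is a preorder on the orbits. A \emph{$G$-trim} of $a$ is the subdigraph on the orbits in $Xa$, together with one orbit from each maximal class of the preorder that has no member in $Xa$. These are the orbits left by the deletion procedure of \cite[\S4.4]{ABKKMM}. On all the orbits $O$ of a cycle of length $m$, the map $a^m$ acts as one element $k\in G$, and the cycle is \emph{labelled} $kG_O$.

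\begin{theorem}[{\cite[\S4.4]{ABKKMM}}]
For $G$ abelian, $a\cfn b$ in $\End_G(X)$ if and only if there is an isomorphism between their $G$-trims that preserves stabilizers and labels.
\end{theorem}
\begin{proof}
A $G$-subset $Y\supseteq Xa$ is an $a$-retract if and only if every orbit is dominated by one in $Y$. Indeed, if $Y=Xe$ with $e$ fixing $a$, then $Oe$ dominates $O$. Conversely, for each orbit $O\not\subseteq Y$ choose a dominating orbit $Q\subseteq Y$ and points $x\in O$, $y\in Q$ with $xa=ya$. Sending $lx\mapsto ly$ for $l\in G$, and fixing $Y$ pointwise, defines the required idempotent.

Hence the unions $Y,Z$ of the orbits in the two $G$-trims are minimal retracts. A map $\phi$ as in Proposition~\ref{p:core} induces an isomorphism of the $G$-trims preserving stabilizers and labels.

Conversely, let $\theta$ be such an isomorphism. Mark one orbit $O$ on each cycle of the $G$-trim of $a$, and choose $x_O\in O$. Each map $a\colon O\to Oa$ is onto, so working backwards along the edges we can choose $x_O$ in every unmarked orbit $O\subseteq Y$ with $x_Oa=x_{Oa}$. If $O$ is marked, on a cycle of length $m$ and label $kG_O$, then $x_Oa=x_{Oa}a^m=kx_{Oa}$. Choose points $z_O\in O\theta$ in the same way for $b$. As $\theta$ preserves labels, they satisfy the same equations. As $\theta$ preserves stabilizers, $lx_O\mapsto lz_O$ defines a $G$-isomorphism $\phi\colon Y\to Z$. It satisfies $a\phi=\phi b$, so Proposition~\ref{p:core} applies.
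\end{proof}

For trivial $G$ this is Konieczny's description of $\cfn$ in a finite full transformation monoid by trims \cite{Ko18}. His description for a finite symmetric inverse monoid follows from Lemma~\ref{l:perm}, with $M$ the monoid of partial permutations.

\section{Problems}\label{s:Q}

Finiteness enters \S\ref{s:P} through idempotent powers, the extension of partial permutations, and the count of idle points.

\begin{que}
Determine the $\cfn$-classes of the partition monoid on an infinite set.
\end{que}

Conjugacy in planar diagram monoids is one of the problems in \cite[\S7]{ABKKMM}. These monoids have no nontrivial units, which suggests a more specific question.

\begin{que}
What relation should replace relabelling by $S_n$ in a normal form theorem for the planar partition monoid?
\end{que}

\end{document}
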